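\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\A}{\boldsymbol{A}}
\newcommand{\Pj}{\boldsymbol{P}}
\newcommand{\Z}{\boldsymbol{Z}}
\newcommand{\x}{\boldsymbol{x}}
\newcommand{\xs}{\boldsymbol{x}^\ast}
\newcommand{\y}{\boldsymbol{y}}
\newcommand{\g}{\boldsymbol{g}}
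\newcommand{\q}{\boldsymbol{q}}
\newcommand{\vv}{\boldsymbol{v}}
\newcommand{\w}{\boldsymbol{w}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sign}{sign}

\title{\bfseries Compressed Sensing with 1D Total Variation:\\ A Short Proof via Cyclic Shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Genzel, M\"arz, and Seidel proved that total variation minimization recovers a signal in $\R^n$ with $s$ jumps and separation constant $\Delta$ from $m\gtrsim \Delta^{-1}s\log^2(n)$ Gaussian measurements. We give a short proof of this theorem that uses no wavelets, trees, entropy bounds, or weighted estimates. A dual vector is formed by subtracting Gaussian random walk bridges from the linear interpolant of the jump signs. A cyclic shift shows that this vector is feasible with a small but explicit probability, and Gaussian concentration turns that probability into a bound for the conic mean width. The argument has explicit constants, needs no lower bound on $\Delta$, and gives the smaller rate $m\gtrsim s/\Delta+s\log(4n/s)$.

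\medskip\noindent\textbf{MSC classes.} 60G50, 94A12, 94A20.
\end{abstract}

\section{Introduction}

\emph{Compressed sensing} \cite{CRT06,Don06} aims to determine a structured vector $\xs\in\R^n$ from measurements $\y=\A\xs$, where $\A\in\R^{m\times n}$ has far fewer rows than columns. When $\xs$ is piecewise constant, the structure is sparsity of its \emph{discrete gradient},
\[
[\nabla\x]_j:=x_{j+1}-x_j,\qquad j=1,\dots,n-1.
\]
The usual decoder for such signals minimizes the \emph{total variation} (TV) \cite{ROF92}:
\begin{equation}\label{eq:tv}\tag{TV-1}
\min_{\x\in\R^n}\|\nabla\x\|_1\quad\text{subject to}\quad \A\x=\y.
\end{equation}
For Gaussian $\A$, the number of measurements needed by \eqref{eq:tv} depends on where the jumps of $\xs$ are, and not only on their number $s$. Crowded jumps can require about $\sqrt{sn}$ measurements. Well-separated jumps require only $s$ times a power of $\log n$. This note is concerned with the proof of the second fact:
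\begin{quote}\itshape
Can the near-linear sampling rate for separated jumps be obtained without analyzing the signal or the noise at many scales?
\end{quote}

\subsection{Prior Art}\label{sec:prior}

Cai and Xu \cite{CX15} showed that, up to a logarithmic factor, $\sqrt{sn}$ Gaussian measurements are necessary and sufficient to recover all signals with $s$ jumps. Genzel, M\"arz, and Seidel overcame this barrier for \emph{$\Delta$-separated} signals, whose constant segments all have length at least $\Delta n/(s+1)$. Their main result is the one we reprove.

\begin{theorem}[{\cite[Thm.~2.5]{GMS22}}]\label{thm:gms}
Suppose that $\xs\in\R^n$ has $s\ge1$ jumps and is $\Delta$-separated, where $\Delta\ge 8s/n$. If $u>0$ and $\A\in\R^{m\times n}$ is standard Gaussian with
\begin{equation}\label{eq:gms}
m\gtrsim\Delta^{-1}s\log^2(n)+u^2,
\end{equation}
then \eqref{eq:tv} with $\y=\A\xs$ returns $\xs$ with probability at least $1-e^{-u^2/2}$.
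\end{theorem}

Their proof bounds the conic mean width of the TV semi-norm at $\xs$. It arranges the jumps in a binary tree, builds a non-dyadic Haar basis on that tree, constructs a dual vector level by level, and then controls the balance of the tree.

The literature on TV denoising provides other routes. Guntuboyina, Lieu, Chatterjee, and Sen \cite[Thm.~2.2]{GLCS20} bound the risk of the constrained denoiser by means of metric entropy estimates. In the small-noise limit, this risk is the statistical dimension of the descent cone \cite{OH16}. Their result therefore implies Theorem~\ref{thm:gms}, with one logarithm fewer; see Table~\ref{tab}.

The shortest earlier route known to us, and the closest to ours, is the method of \emph{interpolating vectors} of Ortelli and van de Geer \cite{OvdG21}, which builds on \cite{DHL17}. It is stated for denoising, but it adapts to the mean width. After a projection, the partial sums of the noise are bounded at every location by a weight that grows like the square root of the distance to the nearest jump. One then designs an interpolant of the jump signs that leaves room for these weights, and estimates its energy. Each of the two steps costs a logarithm. Van de Geer \cite{vdG20} removes one of them with entropy arguments. A further approach to denoising, through a pointwise min--max formula, is due to Chatterjee \cite{Cha24}.

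\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
Source & Sampling rate & Main tool\\
\midrule
\cite{GMS22} & $\Delta^{-1}s\log^2(n)$ & signal-dependent Haar basis\\
\cite{GLCS20} with \cite{OH16} & $\Delta^{-1}s\log(4n/s)$ & metric entropy\\
Theorem~\ref{thm:exact} & $\Delta^{-1}s+s\log(4n/s)$ & cyclic shift\\
\bottomrule
\end{tabular}
\caption{Gaussian sampling rates for $\Delta$-separated signals, up to universal constants.}\label{tab}
\end{table}

\subsection{Our Contributions and Overview}

Our contribution is the proof in Subsection~\ref{sec:proof-mw}. The arguments of \cite{GMS22,OvdG21} control the noise for \emph{typical} Gaussian vectors, which calls for delicate estimates near every jump. We control it only on a \emph{rare} event, on which its partial sums have a favorable sign. This has two effects.
\begin{enumerate}
\item[(1)] The plain linear interpolant of the signs suffices. No weights or location-dependent estimates appear, and the rare event is handled by one elementary lemma.
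\item[(2)] The result is stronger than Theorem~\ref{thm:gms} (see Theorem~\ref{thm:exact}). It also covers an averaged separation condition and holds uniformly over signals (see Corollary~\ref{cor}).
\end{enumerate}

The individual ingredients are known. Interpolating the signs, and projecting after inserting artificial jumps, are taken from \cite{OvdG21}; the projection idea goes back to \cite{DHL17}. Restarting a bridge at its minimum is the classical device behind the cycle lemma and Vervaat's transform \cite{DM47,Spi56,Ver79}. Bounding a mean width through the volume of the polar cone, and bounding that volume by symmetry, is an idea of Chandrasekaran, Recht, Parrilo, and Willsky \cite[Thm.~3.9]{CRPW12}. Their theorem does not apply directly, because the polar cone here has volume zero. As far as we know, the combination of these ideas is new.

We use only three results without proof, none of them specific to total variation: Gordon's escape theorem, Gaussian concentration, and Kolmogorov's maximal inequality.

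\subsection{Notation}

We write $a\lesssim b$ if $a\le Cb$ for a universal constant $C$. Logarithms are natural, and $\mathbb{S}^{n-1}$ is the Euclidean unit sphere. A \emph{standard Gaussian} vector or matrix has independent $\mathcal N(0,1)$ entries. Vectors $\w\in\R^{n-1}$ are padded with $w_0=w_n=0$, so that
\[
[\nabla^\T\w]_j=w_{j-1}-w_j,\qquad j=1,\dots,n.
\]

\section{Main Results}

We fix the signal model in Subsection~\ref{sec:signals} and state the recovery guarantee in Subsection~\ref{sec:exact}. Subsection~\ref{sec:geometry} presents the underlying mean-width bound and the idea of its proof. Further consequences follow in Subsection~\ref{sec:refine}.

\subsection{Gradient-Sparse Signals}\label{sec:signals}

Throughout, $\xs\in\R^n$ has exactly $s\ge1$ \emph{jumps}, that is, $\nabla\xs$ has support $\{\nu_1<\dots<\nu_s\}$. In particular, $n>s$. We put $\sigma_i:=\sign([\nabla\xs]_{\nu_i})$ and add the boundary values $\nu_0:=0$, $\nu_{s+1}:=n$, and $\sigma_0:=\sigma_{s+1}:=0$. The constant segments of $\xs$ have lengths $n_i:=\nu_i-\nu_{i-1}$ for $i=1,\dots,s+1$.

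\begin{definition}[Separation and energy]
The signal $\xs$ is \emph{$\Delta$-separated}, for $\Delta>0$, if $n_i\ge\Delta n/(s+1)$ for all $i$. Its \emph{sign energy} is
\[
\En:=\sum_{i=1}^{s+1}\frac{(\sigma_i-\sigma_{i-1})^2}{n_i}.
\]
\end{definition}

The first notion is that of \cite{GMS22}, and it forces $\Delta\le1$. Quantities like $\En$ appear in \cite{GLCS20,OvdG21}. The numerators in $\En$ sum to at most $4s$, so a $\Delta$-separated signal satisfies
\begin{equation}\label{eq:energy}
\En\le\frac{4s(s+1)}{\Delta n}\le\frac{8s^2}{\Delta n}.
\end{equation}
This inequality is the only use we make of separation.

\subsection{TV Minimization for Exact Recovery}\label{sec:exact}

\begin{theorem}[Exact recovery]\label{thm:exact}
Suppose that $\xs\in\R^n$ has $s\ge1$ jumps and is $\Delta$-separated. If $u>0$ and $\A\in\R^{m\times n}$ is standard Gaussian with
\begin{equation}\label{eq:meas}
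m>\Big(20\sqrt{s/\Delta}+6\sqrt{s\log(4n/s)}+u\Big)^2+1,
\end{equation}
then, with probability at least $1-e^{-u^2/2}$, the unique minimizer of \eqref{eq:tv} with $\y=\A\xs$ is $\xs$.
\end{theorem}

Since $\Delta\le1$ and $n\ge2$, we have $1\le\log(4n/s)\le3\log(n)\lesssim\log^2(n)$. The right-hand side of \eqref{eq:meas} is therefore at most a universal multiple of that of \eqref{eq:gms}. Thus Theorem~\ref{thm:exact} contains Theorem~\ref{thm:gms}, and the hypothesis $\Delta\ge8s/n$ is unnecessary.

\subsection{The Geometry of Non-Uniform Recovery}\label{sec:geometry}

Define the set of \emph{feasible dual vectors} and an associated set of directions by
\begin{align*}
\F&:=\{\w\in[-1,1]^{n-1}\mid w_{\nu_i}=\sigma_i\text{ for }i=1,\dots,s\},\\
K&:=\{\vv\in\mathbb{S}^{n-1}\mid \ip{\w}{\nabla\vv}\le0\text{ for all }\w\in\F\}.
\end{align*}
The set $K$ contains every normalized descent direction at $\xs$. Indeed, each $\w\in\F$ satisfies
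\begin{equation}\label{eq:descent}
\ip{\w}{\nabla(\x-\xs)}\le\|\nabla\x\|_1-\|\nabla\xs\|_1\qquad\text{for all }\x\in\R^n.
\end{equation}
Recovery is governed by the \emph{mean width} $w(K):=\E\sup_{\vv\in K}\ip{\g}{\vv}$, where $\g\in\R^n$ is standard Gaussian. As in \cite{GMS22}, the link is Gordon's escape theorem.

\begin{proposition}[{\cite{Gor88}; see \cite[Prop.~3.3]{Tro15}}]\label{prop:gordon}
For a non-empty set $K\subset\mathbb{S}^{n-1}$, a standard Gaussian matrix $\A\in\R^{m\times n}$, and $u>0$, we have
\[
\inf_{\vv\in K}\|\A\vv\|_2\ge\sqrt{m-1}-w(K)-u
\]
with probability at least $1-e^{-u^2/2}$.
\end{proposition}

All the work lies in the following estimate, which assumes no separation.

\begin{theorem}[Mean-width bound]\label{thm:mw}
For every $\xs\in\R^n$ with $s\ge1$ jumps and every integer $\ell\ge1$,
\[
w(K)\le5\sqrt{\ell\,\En}+3\sqrt{(2s+n/\ell)\log(2\ell)}.
\]
\end{theorem}

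The idea of the proof is as follows. The linear interpolant $\q$ of the signs lies in $\F$. We cut the domain into $k\le2s+n/\ell$ pieces of length at most $\ell$, on each of which $\q$ keeps its sign. After centering $\g$ on each piece, its partial sums $\Z$ form independent bridges of height about $\tau\approx\sqrt\ell$. We would like $\q-\Z/\tau$ to be feasible. This typically fails near the jumps, where $|q_j|$ is close to $1$. It does hold if every bridge has the same sign as $\q$ and height at most $\tau$, and that happens with probability at least $(2\ell)^{-k}$. By concentration, working on an event this rare adds only $\sqrt{2k\log(2\ell)}$ to the mean width.

\subsection{Refinements and Limitations}\label{sec:refine}

The same bound gives further guarantees at little cost.

\begin{corollary}\label{cor}
Suppose that $\xs\in\R^n$ has $s\ge1$ jumps, $u>0$, and $\A\in\R^{m\times n}$ is standard Gaussian. Then \eqref{eq:tv} recovers $\xs$ with probability at least $1-e^{-u^2/2}$ in each of the following cases:
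\begin{enumerate}
\item[\upshape(a)] $\frac1{s+1}\sum_{i=1}^{s+1}\frac{n}{n_i}\le\frac{s+1}{\tilde\Delta}$ for some $\tilde\Delta>0$, and $m\gtrsim s/\tilde\Delta+s\log(4n/s)+u^2$;
\item[\upshape(b)] the jumps are arbitrary, and $m\gtrsim\sqrt{sn}\log(4n/s)+u^2$.
\end{enumerate}
In both cases, with the same probability, recovery holds simultaneously for all signals with $s$ jumps that satisfy the hypothesis.
\end{corollary}

The averaged condition in (a) was proposed in \cite[Subsec.~2.5]{GMS22}. Every $\Delta$-separated signal satisfies it with $\tilde\Delta=\Delta$, so we also obtain the uniform guarantee anticipated in \cite[Sec.~3]{GMS22}. With an extra logarithm on the first term, the rate in (a) also follows from \cite{GLCS20}. Part (b) reproves the upper bound of \cite{CX15}, with $\log(4n/s)$ in place of $\log(n)$.

\begin{remark}
\begin{enumerate}
\item[(1)] The result on stable and robust recovery in \cite[Thm.~2.12]{GMS22} uses separation only through a bound for the conic mean width. Our bound \eqref{eq:width} can be substituted there.
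\item[(2)] We prove no lower bounds and have not optimized the constants. For fixed $\Delta$, the order $s\log(4n/s)$ is already implied by \cite{GLCS20}, as explained in Subsection~\ref{sec:prior}.
\end{enumerate}
\end{remark}

\section{Conclusion and Outlook}

The sampling rate of \eqref{eq:tv} for separated jumps follows from two elementary facts. The linear interpolant of the jump signs has energy $\En$, and a bridge of length $r$ stays non-negative and of height $O(\sqrt r)$ with probability at least $1/(2r)$. The first fact accounts for the dependence on $\Delta$, and the second for the logarithm. The cyclic shift is specific to first differences in one dimension. The passage from a rarely feasible dual vector to a mean-width bound is general, and it would be interesting to try it on higher-order differences and on graphs.

\section{Proofs}

\subsection{Proof of Theorem~\ref{thm:mw}}\label{sec:proof-mw}

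We use two classical inequalities for a standard Gaussian vector $\g\in\R^r$ and $t>0$. \emph{Kolmogorov's maximal inequality} states that the partial sums $W_j=g_1+\dots+g_j$ satisfy $\Prob[\max_{j\le r}|W_j|\ge t]\le r/t^2$. \emph{Gaussian concentration} \cite[Thm.~5.6]{BLM13} states that $\Prob[\varphi(\g)\le\E\varphi(\g)-t]\le e^{-t^2/2}$ for every $1$-Lipschitz function $\varphi\colon\R^r\to\R$.

\subsubsection*{Step 1: One-Sided Bridges}

\begin{lemma}\label{lem:bridge}
Let $\g\in\R^r$ be standard Gaussian, let $\bar g$ be the average of its entries, and put $B_j:=\sum_{i=1}^j(g_i-\bar g)$. If $\tau\ge5\sqrt r$, then
\[
\Prob[\,0\le B_j\le\tau\text{ for all }j=0,\dots,r\,]\ge\frac1{2r}.
\]
\end{lemma}

\begin{proof}
Since $B_j=W_j-\frac jrW_r$, we have $\max B-\min B\le3\max_j|W_j|$. By Kolmogorov's inequality, $\max B-\min B\le\tau$ with probability at least $1-9/25>1/2$.

As $B_0=B_r=0$, we may read the indices of $B$ modulo $r$. Shifting the entries of $\g$ cyclically by $a$ places replaces $B_j$ with $B_{a+j}-B_a$. If $B_a=\min B$, these numbers lie in $[0,\max B-\min B]$. Hence, with probability at least $1/2$, one of the $r$ cyclic shifts of $\g$ has the required property. Every shift has the same distribution as $\g$, so the union bound gives the claim.
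\end{proof}

\subsubsection*{Step 2: Interpolation and Partition}

Let $q_0,\dots,q_n$ be the piecewise linear interpolant of the values $q_{\nu_i}=\sigma_i$, $i=0,\dots,s+1$. Then $\q\in\F$ and $\|\nabla^\T\q\|_2^2=\En$.

Let $0=t_0<\dots<t_k=n$ list the following \emph{cut points}: the points $\nu_0,\dots,\nu_{s+1}$, the rounded midpoints $\lfloor(\nu_{i-1}+\nu_i)/2\rfloor$ for $i=2,\dots,s$, and the multiples of $\ell$ in $[0,n]$. There are $k\le2s+n/\ell$ \emph{pieces} $\{t_{i-1}+1,\dots,t_i\}$, each of length at most $\ell$. The interpolant can change sign only midway between two consecutive jumps. Hence there are $\varepsilon_1,\dots,\varepsilon_k\in\{-1,1\}$ such that
\begin{equation}\label{eq:qsign}
0\le\varepsilon_iq_j\le1\qquad\text{whenever }t_{i-1}<j<t_i.
\end{equation}

\subsubsection*{Step 3: A Dual Vector on a Rare Event}

Let $\g\in\R^n$ be standard Gaussian, and let $\Pj$ be the orthogonal projection of rank $k$ that averages over each piece. The partial sums $Z_j:=\sum_{a=1}^j[\g-\Pj\g]_a$ vanish at all cut points, and $\g-\Pj\g=-\nabla^\T\Z$. Put $\tau:=5\sqrt\ell$, and let $\Omega$ be the event that
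\begin{equation}\label{eq:zsign}
0\le\varepsilon_iZ_j/\tau\le1\qquad\text{whenever }t_{i-1}<j<t_i.
\end{equation}
On the $i$-th piece, $\varepsilon_i\Z$ is the bridge of Lemma~\ref{lem:bridge} for the restriction of $\varepsilon_i\g$ to that piece. These restrictions are independent and standard Gaussian, so $\Prob[\Omega]\ge(2\ell)^{-k}$.

On $\Omega$, the vector $\w:=\q-\Z/\tau$ belongs to $\F$. Indeed, it agrees with $\q$ at the cut points, which include the jumps. At any other index, \eqref{eq:qsign} and \eqref{eq:zsign} show that $\varepsilon_iw_j$ is a difference of two numbers in $[0,1]$. Consequently, on $\Omega$, every $\vv\in K$ satisfies
\begin{equation}\label{eq:rare}
\ip{\g-\Pj\g}{\vv}=-\ip{\Z}{\nabla\vv}=\tau\ip{\w}{\nabla\vv}-\tau\ip{\nabla^\T\q}{\vv}\le\tau\sqrt\En.
\end{equation}

\subsubsection*{Step 4: From the Rare Event to the Mean Width}

The function $\varphi(\g):=\sup_{\vv\in K}\ip{\g-\Pj\g}{\vv}$ is $1$-Lipschitz. If $t:=\E\varphi(\g)-\tau\sqrt\En$ is positive, then \eqref{eq:rare} and Gaussian concentration give
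\[
(2\ell)^{-k}\le\Prob[\Omega]\le\Prob[\varphi(\g)\le\E\varphi(\g)-t]\le e^{-t^2/2}.
\]
Thus $t\le\sqrt{2k\log(2\ell)}$ in any case. Since $\E\|\Pj\g\|_2\le\sqrt k$ and $\log(2\ell)\ge\log 2$, we conclude that
\[
w(K)\le\E\|\Pj\g\|_2+\E\varphi(\g)\le\sqrt k+\tau\sqrt\En+\sqrt{2k\log(2\ell)}\le5\sqrt{\ell\,\En}+3\sqrt{k\log(2\ell)}.
\]
The theorem follows from $k\le2s+n/\ell$.\qed

\subsection{Proof of Theorem~\ref{thm:exact}}\label{sec:proof-exact}

Choose $\ell:=\lceil n/s\rceil\le2n/s$. Then $2s+n/\ell\le3s$, and \eqref{eq:energy} gives $\ell\,\En\le16s/\Delta$. By Theorem~\ref{thm:mw},
\begin{equation}\label{eq:width}
w(K)\le20\sqrt{s/\Delta}+6\sqrt{s\log(4n/s)}.
\end{equation}
By \eqref{eq:meas} and Proposition~\ref{prop:gordon}, $\ker\A\cap K=\emptyset$ with probability at least $1-e^{-u^2/2}$. If some $\x\ne\xs$ satisfied $\A\x=\y$ and $\|\nabla\x\|_1\le\|\nabla\xs\|_1$, then \eqref{eq:descent} would place $(\x-\xs)/\|\x-\xs\|_2$ in $\ker\A\cap K$. Hence $\xs$ is the unique minimizer.\qed

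\subsection{Proof of Corollary~\ref{cor}}

In case (a), we have $\En\le4\sum_i1/n_i\le16s^2/(\tilde\Delta n)$. Theorem~\ref{thm:mw} with $\ell=\lceil n/s\rceil$ gives $w^2(K)\lesssim s/\tilde\Delta+s\log(4n/s)$. In case (b), we have $\En\le4s$, and $\ell=\lceil\sqrt{n/s}\,\rceil$ gives $w^2(K)\lesssim\sqrt{sn}\log(4n/s)$. Recovery then follows as in Subsection~\ref{sec:proof-exact}.

The set $K$ depends only on the positions and signs of the jumps, for which there are $2^s\binom{n-1}{s}\le(2en/s)^s$ choices. Replace $u^2$ by $u^2+2s\log(2en/s)$, which changes only the universal constant in either condition on $m$. A union bound over these choices proves the simultaneous statement.\qed

\end{document}
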